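\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times,enumitem}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=0.3ex,topsep=0.8ex}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hC}{\hat{\mathcal{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
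\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Dyadic Normalization, Ergodic Environments, and a Short Proof of Fractional Averaging for SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the averaging principle of Li and Sieber for SPDEs driven by fractional Brownian motion in a fast random environment. Stochastic sewing and moment bounds on the solutions are replaced by one pathwise inequality, obtained by normalizing the integrand on each dyadic interval. The only ergodic property required of the environment is a weak law of large numbers.
\end{abstract}

{\hypersetup{hidelinks}
\setcounter{tocdepth}{2}
\tableofcontents
}

\section{Introduction}

{\bf A.} Let $\cH$ and $\cK$ be separable Hilbert spaces and let $A$ generate a bounded analytic semigroup $(S_t)$ on $\cH$. Let $B$ be a fractional Brownian motion (fBm) in $\cK$ with trace-class covariance $Q$ and Hurst parameter $H>\frac12$. The environment $Y$ is a process in a complete separable metric space $(\Y,d)$, and the pair $(X_0,Y)$ is independent of $B$. Given $f:\cH\times\Y\to\cH$ and $g:\cH\times\Y\to L(\cK,\cH)$, we compare the equations
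\begin{align}
 dX^\eps_t&=AX_t^\eps\,dt+f(X_t^\eps,Y_{t/\eps})\,dt+g(X_t^\eps,Y_{t/\eps})\,dB_t,& X_0^\eps&=X_0,\label{eq:slow}\\
 d\bar X_t&=A\bar X_t\,dt+\bar f(\bar X_t)\,dt+\bar g(\bar X_t)\,dB_t,&\bar X_0&=X_0,\label{eq:avg}
\end{align}
where a bar over a coefficient denotes its integral in $y$ against the equilibrium law $\pi$ of $Y$. Solutions are mild, and integrals against $B$ are pathwise limits of left-point Riemann sums.

Li and Sieber \cite[Theorem 6.3]{LS} showed that $X^\eps\to\bar X$ in probability, in the mild H\"older norm of any order $\alpha<H$. Their environments are Markov processes with a polynomial rate of convergence and solutions of certain fractional SDEs. This article gives a short proof of their theorem, including the well-posedness of both equations. The statement is Theorem~\ref{thm:main}, and Remark~\ref{rem:compare} compares the hypotheses.

\medskip\noindent
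{\bf B.} The difficulty is that Young's estimate for $\int g(X_r^\eps,Y_{r/\eps})\,dB_r$ blows up as $\eps\to0$. In finite dimensions one can control the random field $x\mapsto\int g(x,Y_{r/\eps})\,dB_r$ at all points $x$ at once, but Kolmogorov's criterion does not do this on a ball of $\cH$. The proof in \cite{LS} therefore develops a mild stochastic sewing lemma and combines it with negative H\"older norms, a quantitative conditional ergodic theorem, and $L^p$-bounds on $X^\eps$. It concludes by a mild Kolmogorov criterion, truncation, and stopping. We use none of these steps.

\medskip\noindent
{\bf C.} Our main observation is that the dyadic construction of the integral tests the random field at only two points per dyadic interval. Both points are values of $X^\eps$ that are known when the interval begins. We divide each resulting integrand by its size, which is also known at that time. The normalized integrals then have moment bounds that do not involve $X^\eps$. Summing over all intervals produces one random variable $K_\eps\to0$ such that, path by path, the averaging error is at most $K_\eps$ times one plus a norm of $X^\eps$ (Proposition~\ref{prop:key}). The a priori bound for the \emph{averaged} equation absorbs this norm, and the theorem follows.

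\medskip\noindent
{\bf D.} Two further ingredients are needed. The pathwise theory of \S\ref{sec:path} comes from Young's inequality and one contraction argument. The ergodic theorem of \S\ref{sec:erg} is uniform in $x\in\cH$ because the coefficients are Lipschitz in $y$: one coupling of the empirical measure with $\pi$ serves all $x$. Neither conditioning nor a rate of convergence is needed. Apart from classical results, we import only the ergodicity of the fractional SDE from \cite{LS2}, and only to check that this example satisfies the law of large numbers.

\medskip\noindent
{\bf E.} The overall strategy is that of Hairer and Li \cite{HL}, which \cite{LS} also follows. One views $X^\eps$ as a solution of the averaged equation with a residue, freezes the slow variable on short intervals, and splits the fBm into its past and its innovation as in \cite{Hai}. Lemma~\ref{lem:frozen} is a qualitative form of their estimate on frozen integrals, which they sum with L\^e's lemma \cite{Le}. Bounding all dyadic intervals simultaneously and then arguing pathwise is familiar from Kolmogorov's criterion and from Davie \cite{Dav}. H\"older norms weighted at time zero appear in \cite{CGGS,ALT}, Young convolutions with analytic semigroups in \cite{GLT}, and exponentially weighted norms in \cite{MN}. Among later works, \cite{LPSY} uses nonlinear Young integrals to study fluctuations in finite dimensions, while \cite{PSX,Long} treat noise coefficients that do not depend on the fast variable. We know of no proof of the present theorem other than \cite{LS}, and we have not seen the normalization of paragraph C used for fractional averaging.

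\section{Pathwise Theory}\label{sec:path}

\subsection{Preliminaries}

Fix $T>0$. As in \cite{LS}, we shift $A$ so that the semigroup is exponentially stable, and we let $\cH_a$ be the interpolation space with norm $\|x\|_{\cH_a}=\|(-A)^ax\|$. The standard bounds \cite[\S2.6]{Pazy} are
\begin{equation}\label{eq:semigroup}
 \|S_tx\|_{\cH_a}\lesssim t^{-a}\|x\|,\qquad \|(S_t-\id)x\|\lesssim t^a\|x\|_{\cH_a},\qquad 0\le a\le1.
\end{equation}
Throughout, the exponents satisfy
\begin{equation}\label{eq:exponents}
 0<\beta<\alpha<\gamma<H,\qquad \beta+\gamma>1.
\end{equation}
We write $x_{s,t}=x_t-x_s$ and $\hat\delta x_{s,t}=x_t-S_{t-s}x_s$. The H\"older seminorm on an interval $J$ is $[x]_{\gamma,J}$, with $J$ omitted when it is $[0,T]$. Young's theorem \cite{Young} says that for an operator-valued $\phi\in\C^\beta$ and for $\xi\in\C^\gamma$ the Riemann sums converge, and
\begin{equation}\label{eq:young}
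 \Big\|\int_s^t\phi_r\,d\xi_r-\phi_s\xi_{s,t}\Big\|\lesssim[\phi]_{\beta,[s,t]}\,[\xi]_\gamma\,(t-s)^{\beta+\gamma}.
\end{equation}

\subsection{Mild and Weighted H\"older Norms}

For $t\le T$ set
\[
 \|x\|_{\hC^\alpha_t}=\sup_{0\le r<s\le t}\frac{\|\hat\delta x_{r,s}\|}{(s-r)^\alpha},\qquad
 |x|_t=\sup_{s\le t}\|x_s\|+\sup_{0\le r<s\le t}\Big(\frac{s}{s-r}\Big)^\beta\|x_{r,s}\|.
\]
The \emph{mild H\"older space} $\hC^\alpha$ consists of the paths in $\cH$ with $\|x\|_{\hC^\alpha}:=\|x\|_{\hC^\alpha_T}<\infty$. The second norm, which we also use for operator-valued paths, accommodates the singularity of $S_tx_0$ at $t=0$.

\begin{lemma}\label{lem:norms}
For $x\in\hC^\alpha$ and $0\le a<\alpha$,
\[
 \sup_{s\le t}\|x_s-S_sx_0\|_{\cH_a}\lesssim\|x\|_{\hC^\alpha_t},\qquad |x|_t\lesssim\|x_0\|+\|x\|_{\hC^\alpha_t}.
\]
\end{lemma}

\begin{proof}
Let $v_s=x_s-S_sx_0$ and $s_n=(1-2^{-n})s$. Then $v_s=\sum_{n\ge0}S_{s-s_{n+1}}\hat\delta x_{s_n,s_{n+1}}$. By \eqref{eq:semigroup} the $n$th term has $\cH_a$-norm $\lesssim(2^{-n}s)^{\alpha-a}\|x\|_{\hC^\alpha_t}$, which gives the first bound. Taking $a=\beta$ and writing $v_{r,s}=\hat\delta x_{r,s}+(S_{s-r}-\id)v_r$, we get $[v]_{\beta,[0,t]}\lesssim\|x\|_{\hC_t^\alpha}$. Finally $\|S_s-S_r\|\lesssim1\wedge\log\frac sr\lesssim\frac{s-r}s$, so $|S_\cdot x_0|_t\lesssim\|x_0\|$.
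\end{proof}

\begin{lemma}\label{lem:integral}
\begin{enumerate}
\item If $z\in\C^\gamma([0,T],\cH)$, then $\int_s^tS_{t-r}\,dz_r$ exists and has norm $\lesssim[z]_{\gamma,[s,t]}(t-s)^\gamma$.
\item Let $\xi\in\C^\gamma([0,T],\cK)$ and let $\phi:[0,T]\to L(\cK,\cH)$ satisfy $|\phi|_T<\infty$. Then $z_t=\int_0^t\phi_r\,d\xi_r$ exists, $[z]_{\gamma,[0,t]}\lesssim[\xi]_\gamma|\phi|_t$, and $\int_s^tS_{t-r}\phi_r\,d\xi_r=\int_s^tS_{t-r}\,dz_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a partition $s=t_0<\dots<t_n=t$, summation by parts gives
\[
 \sum_{k=0}^{n-1}S_{t-t_k}z_{t_k,t_{k+1}}=S_{t-s}z_{s,t}-\sum_{k=1}^{n-1}\int_{t_{k-1}}^{t_k}AS_{t-r}z_{t_k,t}\,dr.
\]
The integrand is $\lesssim[z]_{\gamma,[s,t]}(t-r)^{\gamma-1}$, so dominated convergence gives both claims.

(ii) For $s\ge t/2$, Young's inequality \eqref{eq:young} yields
\begin{equation}\label{eq:wyoung}
 \Big\|\int_s^t\phi_r\,d\xi_r-\phi_s\xi_{s,t}\Big\|\lesssim[\xi]_\gamma|\phi|_t\,(t-s)^{\gamma+\beta}\,t^{-\beta}.
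\end{equation}
For $s<t/2$, cut $[s,t]$ at the points $2^{-n}t$. The $n$th piece contributes $\lesssim[\xi]_\gamma|\phi|_t(2^{-n}t)^\gamma$ to the integral. Thus $z_t=\lim_{s\downarrow0}\int_s^t\phi\,d\xi$ exists and \eqref{eq:wyoung} holds for all $0\le s<t$, which gives the bound on $z$. For a partition of mesh $\theta$, \eqref{eq:wyoung} also gives
\[
 \sum_{[u,v]}\|z_{u,v}-\phi_u\xi_{u,v}\|\lesssim[\xi]_\gamma|\phi|_T\,\theta^{\beta+\gamma-1}\int_0^Tr^{-\beta}\,dr .
\]
This tends to zero with $\theta$. Hence $\phi_u\xi_{u,v}$ may be replaced by $z_{u,v}$ in the Riemann sums, with or without the factor $S_{t-u}$.
\end{proof}

\subsection{Well-Posedness and Stability}

\begin{condition}\label{cond:coeff}
The maps $f$ and $g$ are globally Lipschitz on $\cH\times\Y$. For some $\kappa\in[0,H)$, the maps $g(\cdot,y)$ are Fr\'echet differentiable with respect to the norms of $\cH_{-\kappa}$ and $L(\cK,\cH_{-\kappa})$, and in the corresponding operator norm
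\[
 \|D_xg(x,y)\|\lesssim1,\qquad\|D_xg(x,y)-D_xg(z,\bar y)\|\lesssim\|x-z\|_{\cH_{-\kappa}}+d(y,\bar y).
\]
\end{condition}

A prime on a norm will mean that $\cH$ is replaced by $\cH_{-\kappa}$. Since $(-A)^{-\kappa}$ commutes with $S_t$, both lemmas above hold for the primed norms. In particular, if $\kappa<\alpha$ and $v\in\hC^\alpha$ starts at $0$, then Lemma~\ref{lem:norms} applied to $(-A)^{-\kappa}v$ with $a=\kappa$ gives
\begin{equation}\label{eq:smoothing}
 \sup_{s\le t}\|v_s\|+|v|_t'\lesssim\|v\|'_{\hC_t^\alpha}.
\end{equation}
Given $x_0\in\cH$, $y\in\C^\beta([0,T],\Y)$, and $\xi\in\C^\gamma([0,T],\cK)$, define
\[
 (\Gamma x)_t=S_tx_0+\int_0^tS_{t-r}f(x_r,y_r)\,dr+\int_0^tS_{t-r}g(x_r,y_r)\,d\xi_r.
\]
A \emph{mild solution} is a fixed point of $\Gamma$.

\begin{proposition}\label{prop:path}
Assume Condition~\ref{cond:coeff} with $\kappa<\alpha$. For each $w\in\hC^\alpha$ with $w_0=0$, the equation $x=\Gamma x+w$ has a unique solution $x^w\in\hC^\alpha$. Moreover,
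\begin{enumerate}
\item $\|x^w\|_{\hC^\alpha}\le C(1+\|w\|_{\hC^\alpha})$, with $C$ independent of $w$;
\item $x^w\to x^0$ in $\hC^\alpha$ as $w\to0$ in $\hC^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants may depend on $x_0$, $y$, and $\xi$. Let $V$ be the set of paths in $\hC^\alpha$ that start at $x_0$. Since $f$ and $g$ are Lipschitz, Lemmas~\ref{lem:norms} and~\ref{lem:integral} give
\begin{equation}\label{eq:growth}
 \|\hat\delta(\Gamma x)_{s,t}\|\lesssim(t-s)^\gamma\big(1+\|x\|_{\hC^\alpha_t}\big),\qquad x\in V.
\end{equation}
Next, $g(x,y)-g(z,y)=M(x-z)$, where $M=\int_0^1D_xg(z+\theta(x-z),y)\,d\theta$ is a bounded Lipschitz function of $(x,z,y)$. The product rule for increments therefore gives $|g(x,y)-g(z,y)|_t'\lesssim(1+|x|_t+|z|_t)\,|x-z|'_t$. The difference of the drifts is $\lesssim\sup_{r\le t}\|x_r-z_r\|$. By Lemma~\ref{lem:integral} and \eqref{eq:smoothing}, for $x,z$ in a bounded subset of $V$,
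\begin{equation}\label{eq:lip}
 \|\hat\delta(\Gamma x-\Gamma z)_{s,t}\|'\lesssim(t-s)^\gamma\|x-z\|'_{\hC^\alpha_t}.
\end{equation}

Put $N_\lambda(v)=\sup_{t\le T}e^{-\lambda t}\|v\|_{\hC^\alpha_t}$. Suppose that $\|\hat\delta v_{s,t}\|\le(t-s)^\gamma e^{\lambda t}$ for all $s<t$. Cutting $[s,t]$ at the points $t-k/\lambda$ and summing a geometric series, we find $\|\hat\delta v_{s,t}\|\lesssim((t-s)\wedge\lambda^{-1})^\gamma e^{\lambda t}$. Hence $N_\lambda(v)\lesssim\lambda^{\alpha-\gamma}$, and the same holds with primes. So for $\lambda$ and $\lambda'$ large, \eqref{eq:growth} and \eqref{eq:lip} become
\[
 N_\lambda(\Gamma x)\le\tfrac12\big(1+N_\lambda(x)\big),\qquad N'_{\lambda'}(\Gamma x-\Gamma z)\le\tfrac12N'_{\lambda'}(x-z).
\]
The first inequality holds on all of $V$, and the second on any given bounded subset, on which $\lambda'$ depends.

By the first, the set $\{x\in V:N_\lambda(x)\le1+2N_\lambda(w)\}$ contains every solution and is invariant under $x\mapsto\Gamma x+w$. It is closed under uniform convergence, hence complete for $N'_{\lambda'}$ by \eqref{eq:smoothing}. Banach's fixed point theorem gives existence, uniqueness, and (i).

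As $w\to0$, the solutions stay bounded, so $N'_{\lambda'}(x^w-x^0)\le2N'_{\lambda'}(w)\to0$. By \eqref{eq:smoothing}, the path $v=x^w-x^0-w$ tends to zero uniformly. Since $v=\Gamma x^w-\Gamma x^0$, it is bounded in $\hC^\gamma$ by \eqref{eq:growth}. Now (ii) follows from $\|v\|_{\hC^\alpha}\lesssim\sup_t\|v_t\|^{1-\alpha/\gamma}\,\|v\|_{\hC^\gamma}^{\alpha/\gamma}$.
\end{proof}

\begin{remark}\label{rem:adapted}
The Picard iteration shows that $x^0_t$ is a measurable function of $x_0$ and the restrictions of $y$ and $\xi$ to $[0,t]$. The bound \eqref{eq:growth} does not use $\kappa<\alpha$, and it places every mild solution from $\hC^\alpha$ in $\hC^\gamma$. For $\xi=B$, uniqueness therefore holds in $\bigcup_{a>1-H}\hC^a$.
\end{remark}

\section{Uniform Estimates on Oscillatory Integrals}\label{sec:uniform}

\subsection{Frozen Integrals Against Trace-Class fBm}

Only the joint law of $(X_0,Y,B)$ matters, so we may assume that $B$ has the Mandelbrot--Van Ness representation \cite{MvN}
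\begin{equation}\label{eq:mvn}
 B_{s,t}=\int_{-\infty}^t\Big(\int_{s\vee u}^tk(r-u)\,dr\Big)\,dW_u,\qquad k(r)=c_H\,r^{H-\frac32}.
\end{equation}
Here $c_H$ is a constant and $W$ is a two-sided $Q$-Wiener process independent of $(X_0,Y)$. Let $\F_t$ be generated by $X_0$, the whole path of $Y$, and the increments of $W$ before time $t$. We use Burkholder's inequality \cite{DPZ} in the form
\begin{equation}\label{eq:bdg}
 \Big\|\int_s^t\Psi_u\,dW_u\Big\|_{L^p}^2\lesssim\tr Q\int_s^t\|\Psi_u\|_{L^p}^2\,du,\qquad p\ge2,
\end{equation}
for predictable $\Psi$ with values in $L(\cK,\cH)$. To treat drift and noise together, put $\bB_t=(t,B_t)$ and $\cL=L(\R\oplus\cK,\cH)$. By Kolmogorov's criterion in time, $\bB\in\C^\gamma$ almost surely.

\begin{lemma}\label{lem:frozen}
Let $I=[s,t]\subset[0,T]$. Let $h^\eps$ be $\F_s$-measurable $\cL$-valued processes on $I$ with $\beta$-H\"older paths, such that $M_q=\sup_{\eps,r}\|h_r^\eps\|_{L^q}<\infty$ for all $q<\infty$. Then, for $p\ge2$,
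\[
 \Big\|\int_Ih^\eps_r\,d\bB_r\Big\|_{L^p}\lesssim M_{2p}\,|I|^H.
\]
If $\int_s^ah_r^\eps\,dr\to0$ in probability for each $a\in I$, then the left-hand side tends to zero as $\eps\to0$.
\end{lemma}

\begin{proof}
The Gaussian vector $V_r=\int_{-\infty}^sk(r-u)\,dW_u$ satisfies $\|V_r\|_{L^{2p}}\lesssim(r-s)^{H-1}$. We have
\begin{equation}\label{eq:split}
 \int_Ih^\eps_r\,d\bB_r=\int_Ih^\eps_r\,(1,V_r)\,dr+\int_I\Big(\int_u^tk(r-u)h^\eps_r\,dr\Big)(0,dW_u).
\end{equation}
Indeed, for an $\F_s$-measurable step function this is \eqref{eq:mvn} together with the stochastic Fubini theorem. The left-point step approximations of $h^\eps$ converge uniformly, so both sides pass to the limit in probability.

Both $dr$-integrals in \eqref{eq:split} have the form $\int_Ih_r^\eps\psi_r\,dr$ with $\psi\in L^1(I;L^{2p}(\Omega))$, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \Big\|\int_Ih_r^\eps\psi_r\,dr\Big\|_{L^p}\le M_{2p}\int_I\|\psi_r\|_{L^{2p}}\,dr.
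\end{equation}
The integral on the right is $\lesssim|I|^H$ in the first case and $\lesssim|I|^{H-\frac12}$ in the second. With \eqref{eq:bdg}, this proves the bound.

Under the additional hypothesis, $\int_s^ah_r^\eps\,dr\to0$ in every $L^q$, since all its moments are bounded. So the left-hand side of \eqref{eq:holder} tends to zero when $\psi$ is a step function of $r$, and by density for every $\psi$. We conclude by \eqref{eq:bdg} and dominated convergence in $u$.
\end{proof}

\subsection{A Pathwise Bound by Dyadic Normalization}

\begin{proposition}\label{prop:key}
Let $G_\eps:[0,T]\times\cH\to\cL$ be $\F_0$-measurable random fields such that
\begin{enumerate}[label=(\alph*)]
\item $\|G_\eps(t,x)-G_\eps(t,z)\|\le L\|x-z\|$ for a constant $L$, and $\sup_{\eps,t}\|G_\eps(t,0)\|_{L^q}<\infty$ for all $q<\infty$;
\item for each $\eps$, almost surely, $\sup_x[G_\eps(\cdot,x)]_\beta<\infty$;
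\item for each $t$, $\eta_\eps(t):=\sup_x(1+\|x\|)^{-1}\big\|\int_0^tG_\eps(r,x)\,dr\big\|\to0$ in probability.
\end{enumerate}
Let $X^\eps$ be any adapted processes with $|X^\eps|_T<\infty$ almost surely, and put $R^\eps_t=\int_0^tG_\eps(r,X_r^\eps)\,d\bB_r$. Then there are random variables $K_\eps$, tending to zero in probability, such that
\begin{equation}\label{eq:key}
 [R^\eps]_\gamma\lesssim K_\eps\big(1+|X^\eps|_T\big)\qquad\text{almost surely}.
\end{equation}
\end{proposition}

\begin{proof}
Write $X=X^\eps$. For a dyadic subinterval $I$ of $[0,T]$, let $u$ be its left endpoint and $u'$ the left endpoint of its parent, with $u'=0$ for $I=[0,T]$.

\smallskip\noindent
\textbf{Step 1: Normalization.} For $r\in I$ define
\[
 h^I_r=\frac{G_\eps(r,X_u)}{1+\|X_u\|},\qquad
 \tilde h_r^I=\frac{G_\eps(r,X_u)-G_\eps(r,X_{u'})}{D_I},\qquad D_I=|I|\big(1+\|X_u\|\big)+\|X_u-X_{u'}\|.
\]
Both processes are $\F_u$-measurable, have $\beta$-H\"older paths, and are bounded by $L+\|G_\eps(r,0)\|$. Their integrals over $[u,a]\subset I$ have norm at most $(1+2/|I|)(\eta_\eps(u)+\eta_\eps(a))$. Thus both parts of Lemma~\ref{lem:frozen} apply. Fix $p\ge2$ with $(H-\gamma)p>1$ and set
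\[
 K_\eps^p=\sum_I|I|^{-\gamma p}\bigg(\Big\|\int_Ih^I_r\,d\bB_r\Big\|^p+\Big\|\int_I\tilde h^I_r\,d\bB_r\Big\|^p\bigg).
\]
The expectation of each term tends to zero, and it is $\lesssim|I|^{(H-\gamma)p}$ uniformly in $\eps$. These bounds are summable over all dyadic $I$, so $\E K_\eps^p\to0$.

\smallskip\noindent
\textbf{Step 2: Telescoping.} The rest is pathwise. Fix a dyadic interval $J=[s,t]$ and let
\[
 \Sigma_n=\sum_{I\subset J,\ |I|=2^{-n}|J|}\ \int_IG_\eps(r,X_u)\,d\bB_r.
\]
For fixed $\eps$, (b) and \eqref{eq:young} show that $\Sigma_n$ differs from the corresponding Riemann sum for $R^\eps_{s,t}$ by $O(2^{n(1-\beta-\gamma)})$. Hence $\Sigma_n\to R^\eps_{s,t}$ by Lemma~\ref{lem:integral}. The definition of $K_\eps$ gives $\|\Sigma_0\|\le K_\eps|J|^\gamma(1+|X|_T)$ and, for $n\ge1$,
\[
 \|\Sigma_n-\Sigma_{n-1}\|=\Big\|\sum_ID_I\int_I\tilde h_r^I\,d\bB_r\Big\|\le K_\eps\,(2^{-n}|J|)^\gamma\sum_ID_I,
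\]
where $I$ runs over the $2^n$ intervals in $\Sigma_n$. Number them from the left by $j=0,\dots,2^n-1$. For $j=0$ we have $u=u'$. For $j\ge1$ we have $u\ge j|I|$ and $u-u'\le|I|$, so $\|X_u-X_{u'}\|\le j^{-\beta}|X|_T$. Therefore $\sum_ID_I\lesssim2^{n(1-\beta)}(1+|X|_T)$. Since $\beta+\gamma>1$, summing over $n$ yields
\[
 \|R^\eps_{s,t}\|\lesssim K_\eps\big(1+|X|_T\big)(t-s)^\gamma.
\]
Any open interval is a union of non-overlapping dyadic intervals, at most two of each length. As $R^\eps$ is continuous, the last bound extends to all $s<t$.
\end{proof}

\section{Non-Stationary Environments}\label{sec:erg}

\subsection{A Uniform Ergodic Theorem}

Let $f,g$ be Lipschitz and let $Y$ have continuous paths. Regard $G=(f,g)$ as a map $\cH\times\Y\to\cL$, and put
\[
 m(y)=1+\|G(0,y)\|,\qquad\mu_t=\frac1t\int_0^t\delta_{Y_r}\,dr.
\]

\begin{condition}\label{cond:env}
There is a probability measure $\pi$ on $\Y$ such that
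\begin{enumerate}
\item $\mu_t(\phi)\to\pi(\phi)$ in probability as $t\to\infty$, for every bounded continuous $\phi:\Y\to\R$;
\item $\sup_{t\ge0}\E\,m(Y_t)^q<\infty$ for every $q<\infty$.
\end{enumerate}
\end{condition}

Applying (i) to $m^q\wedge n$ shows that $\pi(m^q)<\infty$. In particular, $\bar G(x)=\int G(x,y)\,\pi(dy)$ is well defined.

\begin{lemma}\label{lem:erg}
Under Condition~\ref{cond:env},
\[
 \sup_{x\in\cH}\frac1{1+\|x\|}\Big\|\frac1t\int_0^tG(x,Y_r)\,dr-\bar G(x)\Big\|\longrightarrow0\qquad\text{in probability as }t\to\infty.
\]
\end{lemma}

\begin{proof}
Let $\W(\mu,\nu)$ be the infimum of $\int(d\wedge1)\,d\Pi$ over all couplings $\Pi$ of $\mu$ and $\nu$. This distance metrizes weak convergence \cite[Chapter 6]{Vil}, which can also be tested on countably many bounded continuous functions. Passing to almost surely convergent subsequences in (i), we see that $\W(\mu_t,\pi)\to0$ in probability. Moreover,
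\[
 \|G(x,y)-G(x,\bar y)\|\lesssim(1+\|x\|)\,\big(m(y)+m(\bar y)\big)\,\big(d(y,\bar y)\wedge1\big).
\]
This is the Lipschitz bound when $d(y,\bar y)\le1$, and otherwise it follows from $\|G(x,y)\|\lesssim m(y)+\|x\|$. Integrate against a coupling of $\mu_t$ and $\pi$ and apply the Cauchy--Schwarz inequality. The supremum in the lemma is then
\[
 \lesssim\big(\mu_t(m^2)+\pi(m^2)\big)^{1/2}\,\W(\mu_t,\pi)^{1/2},
\]
and the first factor is bounded in $L^2$ by (ii).
\end{proof}

\subsection{Examples}\label{sec:examples}

We check the two classes of environments admitted in \cite{LS}.

\subsubsection{Markov Processes}\label{sec:markov}

In \cite[Lemma 5.2]{LS}, $Y$ is a Markov process with $\E\|\Law(Y_t\,|\,Y_s)-\pi\|_{\mathrm{TV}}\lesssim(t-s)^{-\rho}$ for some $\rho\in(0,1)$, and the coefficients are bounded. We only ask that $m$ be bounded, so that (ii) is trivial. If $\phi$ is bounded and $\pi(\phi)=0$, conditioning on $Y_s$ gives $|\E[\phi(Y_s)\phi(Y_t)]|\lesssim(t-s)^{-\rho}$. Hence $\E[\mu_t(\phi)^2]\lesssim t^{-\rho}$, which proves (i).

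\subsubsection{Fractional SDEs}\label{sec:fractional}

In \cite[Proposition 5.3]{LS}, $Y$ solves $dY_t=b(Y_t)\,dt+\sigma\,d\hat B_t$ in $\R^n$ with $Y_0\in L^1$. Here $\hat B$ is an fBm, $\sigma$ is invertible, and $b$ is Lipschitz with
\[
 \langle b(y)-b(\bar y),y-\bar y\rangle\le\begin{cases}-c|y-\bar y|^2,&|y|,|\bar y|>R,\\ \Lambda|y-\bar y|^2,&\text{otherwise,}\end{cases}
\]
where $c,R>0$ and $\Lambda>0$ is small enough. The following is then known \cite[Theorem 1.3]{LS2}. The Markov process formed by $Y$ and the past of its noise, in the sense of \cite{Hai}, has a unique invariant measure. If $\prob_\pi$ is the corresponding stationary law of $Y$ on path space, with one-time marginal $\pi$, then $\|\Law(Y_{t+\cdot})-\prob_\pi\|_{\mathrm{TV}}\to0$ as $t\to\infty$.

A unique invariant measure is ergodic. By Birkhoff's theorem, the set $E$ of paths along which the time averages of $\phi$ converge to $\pi(\phi)$ has $\prob_\pi(E)=1$. This set is shift-invariant, so $\prob(Y\in E)=\prob(Y_{t+\cdot}\in E)\to1$. Thus (i) holds almost surely.

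If $m$ is bounded, nothing more is needed. For general Lipschitz coefficients, let $dU=-U\,dt+\sigma\,d\hat B$ with $U_0=0$. This Gaussian process has bounded variance, as one sees from $U_t=e^{-t}\sigma\hat B_t+\int_0^te^{r-t}\sigma\hat B_{r,t}\,dr$. The assumption on $b$ gives $\langle b(y),y\rangle\le C-c'|y|^2$ for some $c'>0$. The process $Z=Y-U$ solves $\dot Z=b(Z+U)+U$, so
\[
 \tfrac{d}{dt}|Z_t|^2\le-c'|Z_t|^2+C(1+|U_t|^2).
\]
By Gr\"onwall's inequality, (ii) holds on each event $\{|Y_0|\le N\}$. Hence Condition~\ref{cond:env} holds under $\prob(\,\cdot\,|\,|Y_0|\le N)$ for all large $N$.

\section{Application to the Slow-Fast System}

\begin{theorem}\label{thm:main}
Let $f$ and $g$ satisfy Condition~\ref{cond:coeff}, and let $(X_0,Y)$ be independent of $B$. Suppose that the paths of $Y$ are almost surely locally H\"older continuous of some order greater than $1-H$. Suppose also that Condition~\ref{cond:env} holds, or that $Y$ is in one of the two classes of \S\ref{sec:examples}. Then, for every $T>0$ and $\alpha<H$:
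\begin{enumerate}
\item Equations \eqref{eq:slow} and \eqref{eq:avg} have unique pathwise mild solutions $X^\eps$ and $\bar X$, and these lie in $\hC^\alpha([0,T],\cH)$.
\item As $\eps\to0$, $X^\eps\to\bar X$ in $\hC^\alpha([0,T],\cH)$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
This contains \cite[Theorem 6.3]{LS}. Three points of comparison deserve mention.

First, Condition 6.1 there asks for the bounds in $\cH_{-\kappa}$ for every $\kappa<1-H$, whereas the well-posedness result and its examples there use one exponent above $1-H$, such as $\frac12$. Condition~\ref{cond:coeff} allows any single $\kappa\in[0,H)$ and covers both versions.

Second, some control of $m$ is needed even to define $\bar f$ and $\bar g$. In \cite{LS}, the ergodic lemmas are stated for bounded coefficients, and the proof of the theorem uses that $m$ is bounded. That case is covered here for both classes, and for fractional SDEs we need no restriction on $m$.

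Third, we need no moments of $X_0$. That $X_0$ does not anticipate $B$ is implicit in \cite{LS}, where solutions are adapted to the filtration of $B$ and $Y$. Our proof uses only that the increments of $W$ after time $0$ are independent of $\F_0$, so $X_0$ may also depend on the past of the noise.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume Condition~\ref{cond:env}. In the case of \S\ref{sec:fractional}, we condition on $\{|Y_0|\le N\}$, which preserves the independence from $B$, and let $N\to\infty$ at the end. Choose $\beta\in(1-H,\frac12)$ below the H\"older order of $Y$. Increase $\alpha$ so that $\alpha>\kappa\vee(1-\beta)$, and pick $\gamma\in(\alpha,H)$. Then \eqref{eq:exponents} holds.

The bounds of Condition~\ref{cond:coeff} are uniform in $y$, so they pass to $\bar f$ and $\bar g$ by integration. Proposition~\ref{prop:path} and Remark~\ref{rem:adapted} give (i) and show that $X^\eps$ is adapted.

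The fields $G_\eps(t,x)=G(x,Y_{t/\eps})-\bar G(x)$ satisfy (a) and (b) of Proposition~\ref{prop:key} by assumption, and (c) by Lemma~\ref{lem:erg}. Let $R^\eps$ and $K_\eps$ be as in that proposition, and let $\bar\Gamma$ be the map $\Gamma$ of the averaged equation. By Lemma~\ref{lem:integral}(ii),
\[
 X^\eps=\bar\Gamma X^\eps+w^\eps,\qquad w_t^\eps=\int_0^tS_{t-r}\,dR_r^\eps.
\]
Apply in turn Lemma~\ref{lem:integral}(i), the bound \eqref{eq:key}, and Lemma~\ref{lem:norms} with Proposition~\ref{prop:path}(i) for $\bar\Gamma$:
\[
 \|w^\eps\|_{\hC^\alpha}\lesssim[R^\eps]_\gamma\lesssim K_\eps\big(1+|X^\eps|_T\big)\le C\,K_\eps\big(1+\|w^\eps\|_{\hC^\alpha}\big).
\]
The finite constant $C$ depends on the realization of $X_0$ and $B$, but not on $\eps$.

Every sequence $\eps\to0$ has a subsequence along which $K_\eps\to0$ almost surely. Since $\|w^\eps\|_{\hC^\alpha}$ is finite, the last display forces $w^\eps\to0$ in $\hC^\alpha$ almost surely along this subsequence. By Proposition~\ref{prop:path}(ii), $X^\eps\to\bar X$ in $\hC^\alpha$ almost surely along it as well. This proves convergence in probability.
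\end{proof}

\end{document}
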